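\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Commutativity of the elliptic Baxter operators\\
from the $T$-$Q$ relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Zabrodin's theorem on the $Q$-operator
of the $XYZ$ chain with arbitrary complex spin, using no
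hypergeometric summation or transformation formula.
\end{abstract}

\section{Introduction}

Baxter solved the 8-vertex model \cite{Baxter} by adding to the
transfer matrix $\bT(\lambda)$ a second family of operators,
$\bQ(\lambda)$. These operators commute with each other and with the
transfer matrix, and they obey a three-term difference equation in
$\lambda$, the $T$-$Q$ relation. In explicit constructions the
difference equation usually comes from a computation with $2\times 2$
matrices. The hard part is to show that the $Q$-operators commute.

For the $XYZ$ chain with an arbitrary complex spin, the $Q$-operator
was found by Zabrodin \cite{Z}. It is a difference operator of infinite
order, written in terms of elliptic gamma-functions and elliptic
hypergeometric series. The proof in \cite{Z} builds left and right
``pre-$Q$-operators'' from vacuum vectors and expresses their products
through balanced series ${}_{10}W_9$. Commutativity is then obtained
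from the elliptic Bailey transformation of Frenkel and Turaev \cite{FT}.

Later a more structural approach was developed. The general
$R$-operator is split into factors that obey the star-triangle relation
\cite{DKK,Z2,DS}, and commuting $Q$-operators are obtained as traces
over an infinite-dimensional auxiliary space \cite{CDKK}. Here the
essential input is the Frenkel--Turaev sum or, for integral operators,
the elliptic beta integral. For one site and a positive integer spin,
Felder and Varchenko \cite{FV} had proved commutativity earlier by
means of Bethe eigenfunctions.

In this paper we show that the commutativity of Zabrodin's operators
follows from the $T$-$Q$ relation itself. There is a point $\lambda_0$
at which $\bQ$ is a scalar and one term of the relation drops out.
Therefore $\bQ(\lambda_0+m\eta)$ is a polynomial in transfer matrices
for $m=0,1,2,\ldots$, where $\eta$ is the step, and all these operators
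commute. To reach arbitrary $\lambda$ we let $\eta$ vary. After a common
factor is removed, each coefficient of $[\bQ(\lambda),\bQ(\mu)]$ is an
entire function of $(\lambda-\lambda_0,\mu-\lambda_0,\eta)$. It vanishes
on all the lines $(m\eta,m'\eta,\eta)$. These lines pass through the
origin, and so the Taylor series of the function is zero. The same
argument gives all the other commutation relations at once.

The only result on the model that we quote is the classical
commutativity of the transfer matrices \cite{Skl1,Skl2}. The only
identity for the elliptic gamma-function that we use is its defining
difference equation.

Several of the ideas are borrowed. The factorized form of the
$\sL$-operator is the one used in \cite{Z}. Our derivation of the
$T$-$Q$ relation is Baxter's pair propagation argument, as in \cite{Z},
but applied directly to the coefficients of $\bQ$ and needed on one side
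only. For one site, it was observed in \cite{FV} that the commuting
family contains the identity and the transfer matrix. For
finite-dimensional chains, $Q$-operators are reconstructed from transfer
matrices in \cite{MN}. Extending an identity from a discrete set of
parameter values is a familiar device for $q$-series \cite{Ismail}. Its
closest elliptic uses are by Felder and Zhang \cite{FZ}, for the
representations behind the $Q$-operators of the dynamical elliptic
quantum group, and by Rains \cite[Sec.\,8]{Rains}, for formal difference
operators. Those arguments rely on the behaviour of the coefficients
under shifts by the periods. Varying $\eta$ makes it unnecessary to
know this behaviour.

The theorem is stated in Sec.\,2. In Sec.\,3 we write out the
coefficients of $\bT$ and $\bQ$. The difference equation is derived in
Sec.\,4 and the commutativity in Sec.\,5. Sec.\,6 treats the second
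$Q$-operator, and Sec.\,7 contains some remarks. Appendix A collects
the formulas for the special functions. Appendix B, which may be
skipped, proves the one quoted result.

\section{The main result}

Fix $\tau$ with $\operatorname{Im}\tau>0$ and put
$\Lambda=\ZZ+\tau\ZZ$. The spin $\ell$ is any complex number, and
\begin{equation}\label{eta}
\operatorname{Im}\eta>0,\qquad 2j\eta\notin\Lambda
\quad (j=1,2,\ldots).
\end{equation}
The Jacobi functions $\theta_1,\ldots,\theta_4$ and the elliptic
gamma-function $\Gamma(x)=\Gamma(x|\tau,2\eta)$ are defined in
Appendix A. We abbreviate
\[
\theta=\theta_1,\qquad g=\ell\eta,\qquad
\lambda_+=\lambda+g,\qquad \lambda_-=\lambda-g.
\]
A double sign in the argument of a function denotes a product:
$f(x\pm y)=f(x+y)f(x-y)$.

Sklyanin's $\sL$-operator is
\begin{gather}
\sL(\lambda)=\frac12\begin{pmatrix}
\theta_1(2\lambda)\bs_0+\theta_4(2\lambda)\bs_3 &
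\theta_2(2\lambda)\bs_1+\theta_3(2\lambda)\bs_2\\
\theta_2(2\lambda)\bs_1-\theta_3(2\lambda)\bs_2 &
\theta_1(2\lambda)\bs_0-\theta_4(2\lambda)\bs_3
\end{pmatrix},\label{L}\\
\bs_r=\sum_{\epsilon=\pm1}
\frac{\theta_{r+1}(2\epsilon z-2g)}{\theta(2\epsilon z)}\,
e^{\epsilon\eta\p_z}.\notag
\end{gather}
Take $N\ge2$ variables $z_1,\ldots,z_N$, with indices read modulo $N$,
and let $\sL_i$ be the operator (\ref{L}) in the variable $z_i$. The
transfer matrix is
$\bT(\lambda)=\tr[\sL_1(\lambda)\cdots\sL_N(\lambda)]$. Sklyanin
\cite{Skl1,Skl2} showed that (\ref{L}) obeys the
$\sR\sL\sL=\sL\sL\sR$ relation with the 8-vertex $R$-matrix. We use
only the standard consequence of this relation,
\begin{equation}\label{TT}
[\bT(\lambda),\bT(\mu)]=0\qquad\text{for all }\lambda,\mu.
\end{equation}

The $Q$-operator of \cite{Z} is
\begin{equation}\label{Q}
\bQ(\lambda)=\;{:}\prod_{i=1}^N q_0(\lambda;z_i,z_{i+1})\,
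W(\lambda;z_i,z_{i+1};e^{-2\eta\p_{z_i}}){:}\;
e^{\lambda_+(\p_{z_1}+\cdots+\p_{z_N})}.
\end{equation}
Between the colons all shifts are placed to the right of all functions.
The prefactor is
\begin{equation}\label{q0}
q_0(\lambda;x,y)=
\frac{\Gamma(2x)\,\Gamma(x\pm y+2\lambda)}
{\Gamma(2\lambda_-)\,\Gamma(2x+2\lambda_+)\,\Gamma(x\pm y-2g)},
\end{equation}
and $W$ is the series
${}_6W_5(\alpha_1;\alpha_4,\alpha_5,\alpha_6;t)$:
\begin{gather}
W(\lambda;x,y;t)=\sum_{k\ge0}t^k\,
\frac{[\alpha_1+2k]}{[\alpha_1]}
\prod_{j=1}^k\ \prod_{r\in\{1,4,5,6\}}
\frac{[\alpha_r+j-1]}{[\alpha_1-\alpha_r+j]},
\qquad [\alpha]=\theta(2\eta\alpha),\label{W}\\
\alpha_1=-\frac{x+\lambda}{\eta}-\ell,\quad
\alpha_4=-\frac{\lambda}{\eta}-\ell,\quad
\alpha_5=-\frac{x+y}{2\eta}-\ell,\quad
\alpha_6=\frac{y-x}{2\eta}-\ell.\notag
\end{gather}

As in \cite{Z}, identities between such operators are identities
between their kernels, that is, they hold coefficient by coefficient.
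To be precise, put $\bE(\vec v)=\exp\sum_i v_i\p_{z_i}$, and let a
number added to a vector be added to each of its components. Our
operators are formal series
\begin{equation}\label{formal}
\bA=\sum_{\vec k\in\ZZ_{\ge0}^N}A_{\vec k}(\vec z)\,
\bE(u-2\eta\vec k),\qquad u\in\CC,
\end{equation}
with meromorphic coefficients. They are multiplied by the rule
$\bE(\vec v)f(\vec z)=f(\vec z+\vec v)\bE(\vec v)$, and each coefficient
of a product is a finite sum. We call $u$ the leading shift and $A_0$
the leading coefficient.

The theorem of \cite{Z} asserts that \emph{for every spin $\ell$, and
for all $\lambda,\mu$ at which the operators are defined,}
\begin{gather}
\bT(\lambda)\bQ(\lambda)=\theta^N(2\lambda_-)\,\bQ(\lambda+\eta)
+\theta^N(2\lambda_+)\,\bQ(\lambda-\eta),\label{TQ}\\
[\bQ(\lambda),\bT(\mu)]=[\bQ(\lambda),\bQ(\mu)]=0.\label{comm}
\end{gather}

The theorem also provides a second solution. Introduce the reflection
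and the cyclic shift of the chain,
\[
(\bJ f)(z_1,\ldots,z_N)=f(z_N,\ldots,z_1),\qquad
(\bC f)(z_1,\ldots,z_N)=f(z_2,\ldots,z_N,z_1),
\]
and set\footnote{This is the operator whose kernel is given in
\cite[Sec.\,7]{Z}. To agree with that kernel, the last parameter of
${}_6W_5$ in the expanded formula for $\bQ^-$ printed there should read
$(z_{j-1}-z_j)/(2\eta)-\ell$.}
\begin{equation}\label{Qm}
\bQ^-(\lambda)=\bJ\,\bQ(-\lambda)\,\bJ\,\bC .
\end{equation}
Then \emph{$\bQ^-(\lambda)$ also satisfies \textup{(\ref{TQ})}, and it
commutes with $\bT(\mu)$, $\bQ(\mu)$ and $\bQ^-(\mu)$.}

\section{The coefficients of the operators}

With $\bar\theta_r(x)=\theta_r(x|\frac{\tau}{2})$, consider the row and
the column
\[
\bra{a}=\bigl(\bar\theta_4(a),\,\bar\theta_3(a)\bigr),\qquad
\ket{a}=\frac12\begin{pmatrix}\bar\theta_3(a)\\-\bar\theta_4(a)
\end{pmatrix}.
\]
Both are even in $a$. By (\ref{bil}),
\begin{equation}\label{bracket}
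\bk{a}{b}=\theta(a\pm b)=-\bk{b}{a}.
\end{equation}
The same identities (\ref{bil}), taken at $a=\epsilon z-\lambda_+$,
$b=\epsilon z+\lambda_-$, turn (\ref{L}) into
\begin{equation}\label{Lfact}
\sL(\lambda)=\sum_{\epsilon=\pm1}
\frac{\ket{\epsilon z-\lambda_+}\bra{\epsilon z+\lambda_-}}
{\theta(2\epsilon z)}\,e^{\epsilon\eta\p_z}.
\end{equation}
Taking the trace of the product along the chain, we get
\begin{equation}\label{Texp}
\bT(\lambda)=\sum_{\vec\epsilon\in\{\pm1\}^N}\ \prod_{i=1}^N
\frac{\theta(\epsilon_iz_i+\epsilon_{i+1}z_{i+1}-2g)\,
\theta(\epsilon_iz_i-\epsilon_{i+1}z_{i+1}+2\lambda)}
{\theta(2\epsilon_iz_i)}\;\bE(\eta\vec\epsilon\,).
\end{equation}
This has the form (\ref{formal}) with leading shift $\eta$. The
reflection exchanges the roles of $i$ and $i+1$ in the numerator, and
$\theta$ is odd, so
\begin{equation}\label{JTJ}
\bJ\,\bT(\lambda)\,\bJ=(-1)^N\,\bT(-\lambda).
\end{equation}

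The coefficients of $\bQ$ are made of the same scalar products. Put
\[
a_j=x-2j\eta,\qquad b_j=a_j+2\lambda,\qquad
c_j=a_{j-1}+2\lambda_+,\qquad d_j=a_{j-1}+2g.
\]
In (\ref{W}), the factors with $r=1,4$ combine into
$\bk{c_j}{x}/\bk{a_j}{x}$, and those with $r=5,6$ combine into
$\bk{d_j}{y}/\bk{b_j}{y}$. Hence
\begin{equation}\label{Qexp}
\bQ(\lambda)=\sum_{\vec k\in\ZZ_{\ge0}^N}\ \prod_{i=1}^N
q_{k_i}(\lambda;z_i,z_{i+1})\;\bE(\lambda_+-2\eta\vec k),
\end{equation}
where the functions $q_k(\lambda;x,y)$ are determined by (\ref{q0}) and
\begin{equation}\label{pk}
q_k=\theta(2x+2\lambda_+-4k\eta)\,p_k,\qquad
p_k=p_0\prod_{j=1}^k
\frac{\bk{c_j}{x}\bk{d_j}{y}}{\bk{a_j}{x}\bk{b_j}{y}}
\qquad(k\ge0).
\end{equation}
We set $p_{-1}=q_{-1}=0$.

We need to know how $p_k$ changes under $\lambda\to\lambda+\eta$. This
shift fixes $a_j,d_j$ and replaces $b_j,c_j$ by $b_{j-1},c_{j-1}$. The
product in (\ref{pk}) is therefore multiplied by
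$\bk{c_0}{x}\bk{b_k}{y}/(\bk{c_k}{x}\bk{b_0}{y})$. For $p_0$ we apply
the difference equation (\ref{gam}) to (\ref{q0}). The constants and
exponentials cancel, and
\[
\frac{p_0(\lambda+\eta)}{p_0(\lambda)}
=\frac{\theta(x\pm y+2\lambda)}
{\theta(2\lambda_-)\,\theta(2x+2\lambda_++2\eta)}
=\frac{\theta(2\lambda_++2\eta)}{\theta(2\lambda_-)}\,
\frac{\bk{b_0}{y}}{\bk{c_0}{x}}.
\]
Altogether,
\begin{equation}\label{shift}
\theta(2\lambda_-)\,\bk{c_k}{x}\,p_k(\lambda+\eta)
=\theta(2\lambda_++2\eta)\,\bk{b_k}{y}\,p_k(\lambda).
\end{equation}

\section{Pair propagation and the $T$-$Q$ relation}

In this section we prove (\ref{TQ}) with the opposite order of the
factors:
\begin{equation}\label{QT}
\bQ(\lambda)\bT(\lambda)=\theta^N(2\lambda_-)\,\bQ(\lambda+\eta)
+\theta^N(2\lambda_+)\,\bQ(\lambda-\eta).
\end{equation}
All coefficients are meromorphic, so we may take $\lambda$ and $\vec z$
in general position.

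Let us find the coefficient of $\bE(\lambda_++\eta-2\eta\vec k)$ on the
left. At site $i$ this shift arises in two ways: from $q_{k_i}$ and the
term $\epsilon=1$ of (\ref{Lfact}), or from $q_{k_i-1}$ and the term
$\epsilon=-1$. In each case the denominator of (\ref{Lfact}) cancels
the $\theta$-factor in (\ref{pk}) up to the sign $\epsilon$. So the
coefficient is $\tr P$, where
\begin{gather}
P=M_{k_1}(z_1,z_2)\,M_{k_2}(z_2,z_3)\cdots M_{k_N}(z_N,z_1),
\label{P}\\
M_k(x,y)=p_k\ket{a_k}\bra{b_k}-p_{k-1}\ket{c_k}\bra{d_k}.\label{M}
\end{gather}

The product formula for $p_k$ says precisely that
\begin{equation}\label{zero}
\bra{x}M_k\ket{y}=0.
\end{equation}
This holds for $k=0$ too, because $a_0=x$. Since we are in two
dimensions and $\bk{x}{x}=\bk{y}{y}=0$, it follows that
\[
M_k\ket{y}=\beta_k\ket{x},\qquad \bra{x}M_k=\beta_k'\bra{y}
\]
with some scalars $\beta_k,\beta'_k$. Pair the first equation with
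$\bra{c_k}$ and the second with $\ket{b_k}$. Each time only one term of
(\ref{M}) survives:
\[
\beta_k=p_k\,\bk{c_k}{a_k}\frac{\bk{b_k}{y}}{\bk{c_k}{x}},\qquad
\beta'_k=p_{k-1}\,\bk{b_k}{d_k}\frac{\bk{c_k}{x}}{\bk{b_k}{y}}.
\]
Here
\[
\bk{c_k}{a_k}=h\,\theta(2\lambda_++2\eta),\quad
\bk{b_k}{d_k}=h\,\theta(2\lambda_--2\eta),\quad
h=\theta(2x+2\lambda_++2\eta-4k\eta).
\]
By (\ref{pk}), $q_k(\lambda+\eta)=h\,p_k(\lambda+\eta)$ and
$q_{k-1}(\lambda-\eta)=h\,p_{k-1}(\lambda-\eta)$. To $\beta_k$ we apply
(\ref{shift}). To $\beta'_k$ we apply (\ref{shift}) with $(\lambda,k)$
replaced by $(\lambda-\eta,k-1)$, which leaves $b_k$ and $c_k$
unchanged. The result is
\begin{equation}\label{beta}
\beta_k=\theta(2\lambda_-)\,q_k(\lambda+\eta;x,y),\qquad
\beta'_k=\theta(2\lambda_+)\,q_{k-1}(\lambda-\eta;x,y).
\end{equation}

Thus $P$ has the eigenvector $\ket{z_1}$ and the left eigenvector
$\bra{z_1}$, and these are orthogonal. In a basis that begins with
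$\ket{z_1}$, the matrix $P$ is therefore triangular, with the two
eigenvalues on the diagonal. Hence
\[
\tr P=\theta^N(2\lambda_-)\prod_{i=1}^N
q_{k_i}(\lambda+\eta;z_i,z_{i+1})
+\theta^N(2\lambda_+)\prod_{i=1}^N
q_{k_i-1}(\lambda-\eta;z_i,z_{i+1}).
\]
By (\ref{Qexp}), this is the coefficient of the same shift on the right
of (\ref{QT}).

\section{From the $T$-$Q$ relation to commutativity}

In this section we prove that
\begin{equation}\label{AB}
[\bA,\bB]=0\quad\text{for}\quad \bA=\bQ(\lambda),\quad
\bB\in\{\bT(\mu),\ \bQ(\mu),\ \bJ\bQ(\mu)\bJ\}.
\end{equation}
We keep $\tau$ fixed and regard $\lambda,\mu,\eta,g,\vec z$ as
independent variables. In particular, it is $g$ and not $\ell$ that
stays fixed when $\eta$ varies.

\subsubsection*{Special values of the spectral parameter}

Call the pair $(g,\eta)$ generic if (\ref{eta}) holds and
$4g\notin\Lambda+2\eta\ZZ$. Take such a pair and put
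\[
\lambda_m=-g+m\eta,\qquad m\in\ZZ.
\]
At $\lambda=\lambda_m$ the numbers $\Gamma(2\lambda_-)$ and
$\theta(2\lambda_-)$ are finite and non-zero. Every other factor of
(\ref{q0}) depends on $x$, and so does every $\theta$-factor in the
denominator of (\ref{pk}) except $\theta(-2j\eta)$. So
$\bQ(\lambda_m)$ is defined and has a non-zero leading coefficient.

At $\lambda=\lambda_0$ we have $c_1=x$, whence $q_k=0$ for $k\ge1$,
while $q_0=1/\Gamma(-4g)$. Thus $\bQ(\lambda_0)$ is a scalar. Relation
(\ref{QT}) at $\lambda=\lambda_m$ reads
\begin{equation}\label{rec}
\theta^N(2m\eta-4g)\,\bQ(\lambda_{m+1})
=\bQ(\lambda_m)\bT(\lambda_m)-\theta^N(2m\eta)\,\bQ(\lambda_{m-1}),
\end{equation}
and the last term vanishes for $m=0$. By induction, every
$\bQ(\lambda_m)$ with $m\ge0$ is a polynomial in transfer matrices with
constant coefficients. By (\ref{JTJ}), so is $\bJ\bQ(\lambda_m)\bJ$. In
view of (\ref{TT}), \emph{relation \textup{(\ref{AB})} holds for generic
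$(g,\eta)$ at $\lambda=\lambda_m$, $\mu=\lambda_{m'}$, for all
$m,m'\ge0$.}

\subsubsection*{Removing the gamma-functions}

Write $\bA$ and $\bB$ in the form (\ref{formal}). Their leading shifts
are $u=\lambda+g$ and $v$, where $v=\eta$ for $\bT(\mu)$ and $v=\mu+g$
otherwise. We make two observations about $\bB$, which apply to $\bA$
as well.

First, in all three cases
\begin{equation}\label{lead}
B_0(\vec z)=D_B(\vec z)\,\frac{\Psi(\vec z+v)}{\Psi(\vec z)},\qquad
\Psi(\vec z)=\prod_{i=1}^N\frac{\Gamma(z_i+z_{i+1}-2g)}{\Gamma(2z_i)},
\end{equation}
where $D_B$ depends on $\vec z$ only through the differences
$z_i-z_{i+1}$. For $\bQ(\mu)$ this is read off from (\ref{q0}). For
$\bJ\bQ(\mu)\bJ$ it follows because $\Psi$ is invariant under the
reflection. For $\bT(\mu)$ it follows from (\ref{Texp}) and
(\ref{gam}), with $D_B=e^{2\pi iNg}\prod_j\theta(z_j-z_{j+1}+2\mu)$.
Consequently, $\bA\bB$ and $\bB\bA$ have the same leading coefficient:
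\begin{equation}\label{S}
S=A_0(\vec z)B_0(\vec z+u)
=D_AD_B\,\frac{\Psi(\vec z+u+v)}{\Psi(\vec z)}
=B_0(\vec z)A_0(\vec z+v).
\end{equation}

Second, call a function \emph{admissible} if it has the form $F/\Delta$,
where $F$ is entire in $(\lambda,\mu,\eta,g,\vec z)\in\CC^{N+4}$ and
$\Delta$ is a finite product of factors $\theta(2j\eta)$, $j\ge1$, and
of $\theta$-functions of linear forms that actually depend on $\vec z$.
Admissible functions form a ring. This ring is preserved when $\vec z$
is shifted by linear forms in the other variables. The ratios
\[
\frac{B_{\vec k}(\vec z)}{B_0(\vec z)},\qquad
\frac{B_0(\vec z-2\eta\vec k)}{B_0(\vec z)}
\]
are admissible. For the first ratio, and for the second one when
$\bB=\bT(\mu)$, this is clear from (\ref{Texp}) and (\ref{pk}). In the
remaining cases the arguments of the gamma-functions are shifted by
integer multiples of $2\eta$. By (\ref{gam}), only exponentials and
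$\theta$-functions of these shifted arguments are left.

The coefficient of $\bE(u+v-2\eta\vec n)$ in $\bA\bB$ is the finite sum
\[
S\sum_{\vec k+\vec k'=\vec n}
\frac{A_{\vec k}(\vec z)}{A_0(\vec z)}\cdot
\frac{B_{\vec k'}(\vec z+u-2\eta\vec k)}{B_0(\vec z+u-2\eta\vec k)}
\cdot\frac{B_0(\vec z+u-2\eta\vec k)}{B_0(\vec z+u)},
\]
which is $S$ times an admissible function. By (\ref{S}), the same is
true for $\bB\bA$. Hence each coefficient of $[\bA,\bB]$ has the form
\begin{equation}\label{SF}
\frac{S}{\Delta}\,F(\lambda,\mu,\eta,g,\vec z),\qquad
F\ \text{entire on }\CC^{N+4}.
\end{equation}
Under (\ref{eta}), $\Delta$ is a non-zero function of $\vec z$ for all
$\lambda,\mu,g$. It remains to show that $F=0$.

\subsubsection*{Lines through the origin}

Let $m,m'\ge0$ be integers. For generic $(g,\eta)$ and
$\lambda=\lambda_m$, $\mu=\lambda_{m'}$, the commutator is zero, while
$S$ is a non-zero function of $\vec z$. Therefore
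\begin{equation}\label{lines}
F(m\eta-g,\,m'\eta-g,\,\eta,\,g,\,\vec z)=0.
\end{equation}
The left side is entire, and the generic pairs are dense in the open
set $\operatorname{Im}\eta>0$. So (\ref{lines}) holds for all
$\eta,g,\vec z$.

Now fix $g$ and $\vec z$, and expand in homogeneous polynomials:
\[
F(s-g,\,t-g,\,\eta,\,g,\,\vec z)=\sum_{d\ge0}F_d(s,t,\eta),
\qquad \deg F_d=d.
\]
Equation (\ref{lines}) says that $\sum_d\eta^dF_d(m,m',1)=0$ for all
$\eta$. Hence the polynomial $F_d(s,t,1)$ vanishes on $\ZZ_{\ge0}^2$,
and so $F_d=0$ for every $d$. Thus $F=0$.

By (\ref{SF}), this proves (\ref{AB}) for every $\eta$ satisfying
(\ref{eta}) and every $g$, generic or not. The first two cases of
(\ref{AB}) are (\ref{comm}), and the first case turns (\ref{QT}) into
(\ref{TQ}).

\section{The second $Q$-operator}

Put $\tilde\bQ(\lambda)=\bJ\bQ(-\lambda)\bJ$. Replace $\lambda$ by
$-\lambda$ in (\ref{TQ}) and conjugate by $\bJ$. By (\ref{JTJ}),
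\[
(-1)^N\bT(\lambda)\tilde\bQ(\lambda)
=\theta^N(-2\lambda_+)\,\tilde\bQ(\lambda-\eta)
+\theta^N(-2\lambda_-)\,\tilde\bQ(\lambda+\eta),
\]
which is (\ref{TQ}) for $\tilde\bQ$. Conjugating (\ref{comm}) in the
same way, we see that $\tilde\bQ(\lambda)$ commutes with $\bT(\mu)$ and
$\tilde\bQ(\mu)$. It commutes with $\bQ(\mu)$ by the third case of
(\ref{AB}). Finally, the expressions for $\bT$, $\bQ$ and $\tilde\bQ$
are cyclically symmetric, so $\bC$ commutes with these operators. All
these properties therefore pass from $\tilde\bQ$ to
$\bQ^-=\tilde\bQ\bC$. This completes the proof of the theorem.

\section{Concluding remarks}

The operator $\bQ$ is not defined at $\eta=0$, and we take no limit of
it. Only the function $F$ is expanded at that point. It is a finite sum
of products of $\theta$-functions and exponentials.

The inequality $\operatorname{Im}\eta>0$ serves only to make the product
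for $\Gamma$ converge. Formulas (\ref{QT}) and (\ref{SF}) use nothing
about $\Gamma$ except (\ref{gam}), and $F$ vanishes identically. So the
theorem holds whenever $2j\eta\notin\Lambda$ for all $j\ge1$, with any
non-zero meromorphic solution of (\ref{gam}) in place of $\Gamma$. This
includes real irrational $\eta$.

Like the theorem of \cite{Z}, our statements concern formal difference
operators. We make no claim about convergence of the series (\ref{Q})
on a space of analytic functions, or about the integral operators of
\cite{DS,CDKK}.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsubsection*{Theta-functions}

We write $\theta_r(x)=\theta_r(x|\tau)$, where
\[
\theta_3(x|\tau)=\sum_{n\in\ZZ}e^{\pi i\tau n^2+2\pi inx},\qquad
\theta_2(x|\tau)=\sum_{n\in\ZZ+\frac12}e^{\pi i\tau n^2+2\pi inx},
\]
$\theta_4(x)=\theta_3(x+\frac12)$ and
$\theta_1(x)=-\theta_2(x+\frac12)$. The function $\theta=\theta_1$ is
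odd, and the other three are even. Jacobi's product formula reads
\begin{equation}\label{prod}
\theta(x)=\kappa^{-1}e^{-\pi ix}\prod_{k\ge0}
\bigl(1-e^{2\pi i(k\tau+x)}\bigr)
\bigl(1-e^{2\pi i((k+1)\tau-x)}\bigr),
\end{equation}
where the constant $\kappa\ne0$ depends only on $\tau$. In particular,
the zeros of $\theta$ are simple and form the lattice $\Lambda$, and
\begin{equation}\label{per}
\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\theta(x).
\end{equation}
We use the bilinear identities
\begin{equation}\label{bil}
\begin{aligned}
\bar\theta_3(a)\bar\theta_3(b)&=\theta_3(a\pm b)+\theta_2(a\pm b),&\quad
\bar\theta_4(a)\bar\theta_3(b)&=\theta_4(a\pm b)+\theta_1(a\pm b),\\
\bar\theta_4(a)\bar\theta_4(b)&=\theta_3(a\pm b)-\theta_2(a\pm b),&\quad
\bar\theta_3(a)\bar\theta_4(b)&=\theta_4(a\pm b)-\theta_1(a\pm b).
\end{aligned}
\end{equation}
To get the first one, multiply the two series and pass to the half-sum
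and half-difference of the summation indices. The others follow by
adding $\frac12$ to $a$, to $b$, or to both.

\subsubsection*{Elliptic gamma-function}

Ruijsenaars' elliptic gamma-function \cite{Ruij} is
\[
\Gamma(x)=\prod_{k,m\ge0}
\frac{1-e^{2\pi i((k+1)\tau+2(m+1)\eta-x)}}
{1-e^{2\pi i(k\tau+2m\eta+x)}}.
\]
Its zeros and poles lie in $\Lambda+2\eta\ZZ$. In the ratio
$\Gamma(x+2\eta)/\Gamma(x)$ the product over $m$ telescopes, and
(\ref{prod}) gives
\begin{equation}\label{gam}
\Gamma(x+2\eta)=\kappa\,e^{\pi ix}\,\theta(x)\,\Gamma(x).
\end{equation}

\section*{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Here we check Sklyanin's result (\ref{TT}) using only Secs.\,3 and 4.
The computation is a form of the vertex-face correspondence
(cf.\ \cite{Z2}). The variables $\lambda,\mu,x,y$ are in general
position.

Put $\nu=\mu-\lambda$. As in Sec.\,4, the coefficient of
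$\bE(\lambda_++\eta-2\eta\vec k)$ in $\bQ(\lambda)\bT(\mu)$ is the trace
of the product (\ref{P}), now with
\[
M_k=p_k\ket{a_k-\nu}\bra{b_k+\nu}-p_{k-1}\ket{c_k+\nu}\bra{d_k-\nu}.
\]
For signs $\epsilon,\delta$, put $X=\epsilon x$, $Y=\delta y$ and
$k'=k-(1-\epsilon)/2$. We claim that
\begin{multline}\label{face}
\bra{X+\nu}M_k\ket{Y-\nu}\\
=\theta(2\nu)\,\theta(X-Y+2\mu)\,\theta(X+Y-2g)\,
q_{k'}(\lambda;x+\epsilon\eta,y+\delta\eta).
\end{multline}

Divide the left side by $\theta(2\nu)\theta(2\nu+X-Y+2\lambda)$. Since
$b_k-a_k=c_k-d_k=2\lambda$, formulas (\ref{bracket}) and (\ref{per})
show that the quotient is an elliptic function of $2\nu$. By
(\ref{zero}) it has at most one simple pole per period cell, so it is
constant. Its value at $2\nu=-X-c_k$ is
\[
h\,p_k\,\rho_k\,\theta(X+Y+2g+2\eta),\qquad
\rho_k=\frac{\theta(X+a_k)\,\theta(Y+b_k)}
{\theta(X+c_k)\,\theta(Y+d_k)},
\]
with $h$ as in Sec.\,4. At the point $(x+\epsilon\eta,y+\delta\eta)$ we
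have $q_{k'}=h\,p_{k'}$. So (\ref{face}) amounts to
\begin{equation}\label{xy}
\frac{p_{k'}(\lambda;x+\epsilon\eta,y+\delta\eta)}{p_k(\lambda;x,y)}
=\rho_k\,\frac{\theta(X+Y+2g+2\eta)}{\theta(X+Y-2g)}.
\end{equation}

Since $p_k$ is even in $y$, we may assume $\delta=\epsilon$. For
$k'=-1$ both sides of (\ref{xy}) vanish. By (\ref{q0}) and (\ref{gam}),
\[
\frac{p_0(\lambda;x+\eta,y+\eta)}{p_0(\lambda;x,y)}
=\frac{\theta(2x)\,\theta(x+y+2\lambda)}
{\theta(2x+2\lambda_++2\eta)\,\theta(x+y-2g)}.
\]
This is the case $k'=0$, $\epsilon=1$. Its reciprocal, taken at
$(x-\eta,y-\eta)$ and multiplied by $p_0/p_1$, is the case $k'=0$,
$\epsilon=-1$. Next, the substitution
$(x,y,k)\to(x+\epsilon\eta,y+\delta\eta,k')$ adds $\eta$ to each of
$X,Y,a_k,b_k,c_k,d_k$. It multiplies $\bk{a_k}{x}$ by
$\theta(X+a_{k-1})/\theta(X+a_k)$, and likewise for the other three
scalar products in (\ref{pk}). Hence it multiplies $p_k/p_{k-1}$ by
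$\rho_k/\rho_{k-1}$ when $k'\ge1$, and (\ref{xy}) follows by induction.

By (\ref{bracket}), the rows $\bra{\epsilon z+\nu}$ and the columns
$\ket{\epsilon z-\nu}$ are dual bases up to normalization:
\[
\sum_{\epsilon=\pm1}
\frac{\ket{\epsilon z-\nu}\bra{\epsilon z+\nu}}
{\theta(2\epsilon z)\,\theta(2\nu)}=1.
\]
Insert this identity with $z=z_i$ in front of the $i$-th factor of
(\ref{P}) and apply (\ref{face}). By (\ref{Texp}), the trace becomes the
coefficient of the same shift in $\bT(\mu)\bQ(\lambda)$. Thus
$\bT(\mu)$ commutes with every $\bQ(\lambda)$, and (\ref{QT}) gives
$\bQ(\lambda)[\bT(\lambda),\bT(\mu)]=0$. The leading coefficient of
$\bQ(\lambda)$ is non-zero, so the coefficients of
$[\bT(\lambda),\bT(\mu)]$ vanish by induction on $k_1+\cdots+k_N$. By
continuity, (\ref{TT}) holds for all $\lambda,\mu$.

\end{document}
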